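# Gelfand–Tsetlin patterns and the cluster structure on quantum flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jensen and Su proved that the quantum coordinate ring of a partial flag variety $\mathrm{Fl}(\mathsf J)$ of type $\mathbb A$ is a quantum cluster algebra over $\mathbb C[q^{\pm1/2}]$, in which the quantum minors are cluster variables. We give a short proof, which also works over $\mathbb Z[q^{\pm1/2}]$. For the complete flag variety, the Laurent phenomenon forces the leading exponent of each element of the cluster algebra to be a Gelfand–Tsetlin pattern, so its leading term can be cancelled by a product of minors. The partial flag varieties follow by comparing degrees. Finally, we identify our seeds with those defined by good modules over the Auslander algebra of $\mathbb C[t]/(t^n)$.

**Contents.** 1. Introduction. 2. Quantum minors and leading terms. 3. The complete quantum flag variety. 4. Partial quantum flag varieties. 5. Seeds from the Auslander algebra.

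## 1. Introduction

Coordinate rings of flag varieties were among the motivating examples for Fomin–Zelevinsky's cluster algebras [FZ]. Scott [Sc] treated Grassmannians, and Geiss–Leclerc–Schröer [GLS1] treated partial flag varieties using preprojective algebras. Demonet–Iyama [DI] later categorified the multi-homogeneous coordinate rings, and Francone [Fr] studied them as Cox rings.

In the quantum setting of Berenstein–Zelevinsky [BZ], Geiss–Leclerc–Schröer [GLS3] found cluster structures on quantum unipotent cells over a field. Integral versions are due to Kang–Kashiwara–Kim–Oh [KKKO] and Goodearl–Yakimov [GY2]. Grabowski–Launois [GL] and Jensen–King–Su [JKS] dealt with quantum Grassmannians over a field.

Jensen–Su [JS, Thm. 5] proved the theorem for all flag varieties of type $\mathbb A$ over $\mathbb C[q^{\pm1/2}]$. They first obtain it over the fraction field, from a cluster character, the combinatorics of weak separation and the flatness theorem of [GLS4]. They then remove denominators using the integral theorem for unipotent cells, specially constructed dual PBW generators and standard monomial theory.

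In this paper we replace these steps by an induction on leading terms. In Sections 2–4 we quote only basic facts about quantum minors and reduced words, and the quantum Laurent phenomenon. No result of [JS] is assumed anywhere.

### 1.1. Quantum flag varieties

Let $\Bbbk$ be $\mathbb Z[q^{\pm1/2}]$ or $\mathbb C[q^{\pm1/2}]$. For $\mathsf J\subseteq[n-1]$, let $R_{\mathsf J}$ be the $\Bbbk$-algebra generated by the quantum flag minors $\Delta_I$ with $|I|\in\mathsf J$. Over $\mathbb C[q^{\pm1/2}]$ this is $\mathbb C_q[\mathrm{Fl}(\mathsf J)]$. Put $R=R_{[n-1]}$, and let $\Sigma_0$ be the seed of minors indexed by intervals.

**Theorem 1** (Theorem 3.4). The quantum cluster algebra and the quantum upper cluster algebra of $\Sigma_0$ both equal $R$.

The point is that each Gelfand–Tsetlin inequality is, in a suitable seed, an equality on all mutable variables. Since frozen variables are never inverted, the inequality holds on the whole algebra.

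For general $\mathsf J$, we obtain a seed $\Sigma_{\mathsf J}$ by mutating $\Sigma_0$ and then freezing and deleting variables.

**Theorem 2** (Theorem 4.5). The quantum cluster algebra of $\Sigma_{\mathsf J}$ equals $R_{\mathsf J}$, and every $\Delta_I$ with $|I|\in\mathsf J$ is one of its cluster variables.

### 1.2. The categorical formulation

Jensen–Su describe their seeds by a category $\mathcal F_\Delta(\mathsf J)$ of modules over an Auslander algebra. Section 5 translates Theorem 2 into this language, using the Dlab–Ringel equivalence and standard results on preprojective algebras. This gives their theorem in its original form.

**Theorem 3** (Theorem 5.4). Every rank one module $M_I$ with $|I|\in\mathsf J$ is reachable, and
$$\chi_{\mathsf J}\colon\mathbb C_q[\mathrm{Fl}(\mathsf J)]\to\mathcal A_q(\mathcal F_\Delta(\mathsf J)),\qquad \Delta_I\mapsto\Upsilon(M_I),$$
is an isomorphism of $\mathbb C[q^{\pm1/2}]$-algebras.

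### 1.3. Related work

Cancelling leading terms by products of flag minors is the classical subduction argument (see [MS, Ch. 14]). The closest precursor of Theorem 1 is Magee's result [Ma], in the framework of [GHKK], that the $g$-vector cone of $\mathrm{SL}_n/U$ is the Gelfand–Tsetlin cone and is generated by the flag minors. Leading exponents of cluster variables are also studied in [Ko] and [FO].

Seeds of chamber minors come from [BFZ1, BFZ2, LZ]. Our seeds $\Sigma_{\mathsf J}$ and the rule for their degrees are modelled on [GLS1, §§9–10]; see also Bossinger–Li [BL], who restrict seeds of a larger Grassmannian. The idea of comparing different $\mathsf J$ by extending reduced words appears in [JS], and the lifting arguments in Section 5 are short versions of arguments there. The mutation sequence in Theorem 4.5 is the cyclic shift of the rectangle seed from [FWZ, §6.7].

### 1.4. Notation

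- $[a,b]=\{a,\dots,b\}$, $[b]=[1,b]$ and $\langle p,\ell\rangle=[p+1,p+\ell]$.
- $Lab$ stands for $L\cup\{a,b\}$, and so on.
- $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\mathbb Z^n$, $\epsilon_I=\sum_{i\in I}\epsilon_i$ and $\omega_k=\epsilon_{[k]}$.
- $[x]_+=\max(x,0)$, taken entrywise on vectors.

## 2. Quantum minors and leading terms

We collect the facts we need about quantum matrices and quantum seeds, and show that leading terms behave well under mutation.

### 2.1. Quantum minors

Let $\mathcal O$ be the $\Bbbk$-algebra with generators $x_{ij}$, for $i,j\in[n]$, and relations
$$x_{ij}x_{it}=qx_{it}x_{ij},\quad x_{ij}x_{sj}=qx_{sj}x_{ij},\quad x_{it}x_{sj}=x_{sj}x_{it},\quad x_{ij}x_{st}-x_{st}x_{ij}=(q-q^{-1})x_{it}x_{sj}$$
for $i<s$ and $j<t$. It is an Ore domain, with skew field of fractions $\mathcal K$. The ordered monomials $x^m$, $m\in\mathbb N^{n\times n}$, form a basis of $\mathcal O$. For $I=\{i_1<\dots<i_k\}$, let
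$$\Delta_I=\sum_{\sigma\in S_k}(-q)^{l(\sigma)}x_{1,i_{\sigma(1)}}\cdots x_{k,i_{\sigma(k)}}.$$

We use the following standard facts (see [PW, §4.1] and [LZ, Thm. 1.1 and §2]). The *bar involution*, which is the anti-automorphism fixing each $x_{ij}$ and inverting $q^{1/2}$, fixes each $\Delta_I$. Minors indexed by intervals commute up to a power of $q$. For $a<b<c<d$ outside $L$,
$$\Delta_{Lac}\Delta_{Lb}=q^{-1}\Delta_{Lab}\Delta_{Lc}+q\,\Delta_{Lbc}\Delta_{La},\tag{2.1}$$
$$\Delta_{Lac}\Delta_{Lbd}=q^{-1}\Delta_{Lab}\Delta_{Lcd}+q\,\Delta_{Lbc}\Delta_{Lad},\tag{2.2}$$
where (2.1) requires only $a,b,c$.

Grade $\mathcal O$ by $\deg x_{ij}=(\epsilon_i,\epsilon_j)$, and call the two components the *row degree* and the *column degree*. An element of $\mathcal K$ is homogeneous if it is a weight vector for the corresponding rescalings of rows and columns. Since $\deg\Delta_I=(\omega_{|I|},\epsilon_I)$ and $R$ is spanned by products of minors, we have:

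- **(G1)** A homogeneous element of $R$ with row degree in $\sum_{j\in\mathsf J}\mathbb Z\omega_j$ lies in $R_{\mathsf J}$.
- **(G2)** An element of $R$ with the same degree as $\Delta_I$ lies in $\Bbbk\Delta_I$.

### 2.2. Leading terms

Order the exponents lexicographically, reading the matrix row by row, so that $x_{11}>x_{12}>\dots>x_{nn}$. For $f\neq0$, denote the leading term by $\operatorname{lt}(f)$ and its exponent by $v(f)$.

In the last defining relation, $x_{it}x_{sj}$ is smaller than $x_{ij}x_{st}$. So $\operatorname{lt}$ is multiplicative, when its values are multiplied in the quantum torus with commutation form
$$\Lambda(e_{ij},e_{st})=\delta_{is}\operatorname{sgn}(t-j)+\delta_{jt}\operatorname{sgn}(s-i).$$
Here the $e_{ij}$ are the matrix units. Thus $\operatorname{lt}$ and $v$ extend to $\mathcal K^\times$, with coefficients in $\operatorname{Frac}\Bbbk$. The usual rules for the leading term of a sum still hold, as one sees by taking a common denominator.

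The minor $\Delta_I$ has leading coefficient $1$ and leading exponent
$$v(I)=e_{1,i_1}+\dots+e_{k,i_k}.$$

### 2.3. Quantum seeds

A *seed* $\Sigma$ in $\mathcal K$ consists of variables $X_i$ generating a quantum torus, with $X_iX_j=q^{\lambda_{ij}}X_jX_i$, and a quiver on these variables. Each variable is mutable or frozen, and arrows between frozen variables are ignored. For mutable $k$, let $b_{ik}$ be the number of arrows $i\to k$ minus the number of arrows $k\to i$. The matrices $\mathsf B=(b_{ik})$ and $\mathsf L=(\lambda_{ij})$ must satisfy $\sum_ib_{ik}\lambda_{ij}=2\delta_{kj}$.

Let $X^a=q^{\frac12\sum_{i>j}a_ia_j\lambda_{ij}}X_1^{a_1}X_2^{a_2}\cdots$, and let $b_k$ be column $k$ of $\mathsf B$. Mutation at $k$ mutates the quiver and replaces $X_k$ by
$$X_k'=X^{[b_k]_+-e_k}+X^{[-b_k]_+-e_k}.\tag{2.3}$$
The result is again a seed [BZ, §4].

The algebra $\mathcal A(\Sigma)$ is generated over $\Bbbk$ by the variables of all seeds mutation equivalent to $\Sigma$. The algebra $\mathcal U(\Sigma)$ consists of the elements that are, in each of these seeds, Laurent polynomials over $\Bbbk$ with non-negative exponents on the frozen variables. The *quantum Laurent phenomenon* ([BZ, Cor. 5.2], and [GY1, Thm. 2.15] for non-inverted frozen variables) states that
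$$\mathcal A(\Sigma)\subseteq\mathcal U(\Sigma).\tag{2.4}$$

**Definition 2.1.** A seed is *adapted* if

1. the $X_i$ are bar-invariant and homogeneous, and $\sum_ib_{ik}\deg X_i=0$ for all mutable $k$;
2. the leading coefficients of the $X_i$ are powers of $q^{1/2}$, and the $v(X_i)$ are linearly independent.

**Lemma 2.2.** Mutations of adapted seeds are adapted. If a variable $X$ of an adapted seed lies in $R$ and $\deg X=\deg\Delta_I$, then $X=\Delta_I$.

*Proof.* Both terms in (2.3) are bar-invariant and have the same degree. The matrix mutation rule then shows that the equations in (1) persist.

The two terms have different leading exponents, since $b_k\ne0$. So $\operatorname{lt}(X'_k)$ is the leading term of one of them. Its coefficient is a power of $q^{1/2}$, and $v(X_k')+v(X_k)$ is a combination of the other $v(X_i)$. This proves (2).

For the last claim, $X=c\Delta_I$ by (G2). The scalar $c$ is a bar-invariant power of $q^{1/2}$, so $c=1$. $\square$

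## 3. The complete quantum flag variety

We attach a seed to each reduced word of the longest permutation $w_0\in S_n$. These seeds contain all the minors, and they also detect all the Gelfand–Tsetlin inequalities.

### 3.1. Chambers

Let $\mathbf i=(i_1,\dots,i_r)$ be a reduced word and $u_t=s_{i_1}\cdots s_{i_t}$. In one-line notation, $u_t$ arises from $u_{t-1}$ by swapping two adjacent letters into decreasing order.

A *chamber* of $\mathbf i$ is a set $C=u_t([i])$ with $0\le t\le r$ and $i\in[n-1]$. The times $t$ at which $C$ occurs form an interval $\alpha(C)\le t<\beta(C)$, where we put $\beta(C)=\infty$ if $C$ occurs at time $r$. The chamber is *initial* if $\alpha(C)=0$, and *mutable* if $\alpha(C)>0$ and $\beta(C)<\infty$. For a word of $w_0$, the frozen chambers are the sets $[i]$ and $[i+1,n]$.

The quiver $\Gamma_{\mathbf i}$ of [BFZ2] has the chambers as vertices. It has an arrow $C\to C'$ when

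- $|C|=|C'|$ and $\beta(C)=\alpha(C')$, or
- $|C|=|C'|\pm1$ and $\alpha(C')<\alpha(C)<\beta(C')<\beta(C)$.

Any two reduced words of a permutation are related by commutation and braid moves, whose effect is well known ([SSVZ, §3], [FWZ, §2.3]). A commutation move changes neither the chambers nor the quiver. A braid move replaces a mutable chamber $Lb$ by $Lac$, or conversely, where $a<b<c$, and it mutates the quiver at that vertex. The vertex has four arrows. They join it to $La$ and $Lbc$ in one direction, and to $Lc$ and $Lab$ in the other.

Let
$$\mathbf i_0=(1,\dots,n-1,\ 1,\dots,n-2,\ \dots,\ 1,2,\ 1).$$
Its chambers are the non-empty proper intervals $\langle p,\ell\rangle$ of $[n]$. The mutable ones have $p\geq1$ and $p+\ell<n$. The arrows go from $\langle p,\ell\rangle$ to
$$\langle p+1,\ell\rangle,\qquad\langle p,\ell-1\rangle,\qquad\langle p-1,\ell+1\rangle,\tag{3.1}$$
whenever these are chambers.

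**Lemma 3.1.** The minors $\Delta_{\langle p,\ell\rangle}$, with the quiver $\Gamma_{\mathbf i_0}$, form an adapted seed $\Sigma_0$.

*Proof.* Let $\theta_{p,\ell}(m)=m_{\ell,p+\ell}-m_{\ell+1,p+\ell+1}$, where entries outside the matrix are zero. This functional is $1$ on $v(\langle p,\ell\rangle)$ and $0$ on the exponents of all other intervals. So these exponents are linearly independent, and the minors generate a quantum torus. Comparing leading terms gives $\lambda_{IJ}=\Lambda(v(I),v(J))$.

Let $C=\langle p,\ell\rangle$ be mutable and put $j=p+\ell$. By (3.1),
$$y:=\sum_Ib_{IC}\,v(I)=e_{\ell,j}+e_{\ell+1,j+1}-e_{\ell,j+1}-e_{\ell+1,j}.$$
The row and column sums of $y$ vanish, which is the degree condition. The definition of $\Lambda$ gives $\Lambda(y,-)=2\theta_{p,\ell}$, which is the compatibility of $\mathsf B$ and $\mathsf L$. $\square$

Write $\mathcal A=\mathcal A(\Sigma_0)$ and $\mathcal U=\mathcal U(\Sigma_0)$.

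**Proposition 3.2.** For each reduced word $\mathbf i$ of $w_0$, the chamber minors $\Delta_C$, with the quiver $\Gamma_{\mathbf i}$, form a seed $\Sigma_{\mathbf i}$ mutation equivalent to $\Sigma_0$. Consequently, $R\subseteq\mathcal A$.

*Proof.* Suppose that the claim holds for $\mathbf i$, and apply a braid move. By (2.1), the new minor is a combination of the two monomials in (2.3), with powers of $q^{1/2}$ as coefficients. By bar-invariance, both coefficients are $1$. So the new minor is the mutated variable.

Every permutation occurs as some $u_t$ for some reduced word of $w_0$. Hence every non-empty proper subset of $[n]$ is a chamber of some word. $\square$

### 3.2. The Gelfand–Tsetlin inequalities

For $m\in\mathbb Z^{n\times n}$, put $g_{ij}(m)=m_{i1}+\dots+m_{ij}$. Then
$$g_{ij}(v(I))=\begin{cases}1&\text{if }|I\cap[j]|\geq i,\\0&\text{otherwise.}\end{cases}\tag{3.2}$$

**Proposition 3.3.** Let $0\ne f\in\mathcal U$. Then the leading coefficient of $f$ lies in $\Bbbk$, and $v(f)$ is a sum of vectors $v(I)$ with $I\subsetneq[n]$.

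*Proof.* Expand $f$ in a seed $\Sigma_{\mathbf i}$. The seed is adapted, so distinct Laurent monomials have distinct leading exponents, and $\operatorname{lt}(f)$ comes from a single term. Hence the leading coefficient lies in $\Bbbk$, and
$$v(f)=\sum_Ca_C\,v(C),\qquad a_C\in\mathbb Z,\quad a_C\geq0\text{ for frozen }C.\tag{3.3}$$
Write $g_{ij}=g_{ij}(v(f))$. By (3.2) and (3.3), $g_{nn}=0$, and $g_{ij}=0$ for $i>j$. We claim that
$$g_{ij}\ \geq\ g_{i,j-1}\ \geq\ g_{i+1,j}\qquad\text{for }1\le i<j\le n.\tag{3.4}$$
Both inequalities hold for every $v(C)$. By (3.3), it suffices to find, for each inequality, a word $\mathbf i$ in which it is strict only on frozen chambers.

The second inequality is strict on $v(C)$ exactly when $j\notin C$ and $|C\cap[j]|=i$. Take a word that begins by moving the letter $j$ to the front. During this stage, the chambers not containing $j$ are initial. Afterwards $j$ precedes all smaller letters, so every chamber meeting $[j]$ contains $j$.

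The first inequality is strict on $v(C)$ exactly when $j\in C$ and $|C\cap[j]|=i$. Take a word that passes through the permutation
$$(n,\dots,j+1,\ j-1,\dots,1,\ j)$$
and ends by moving $j$ forward $j-1$ places. Before this last stage, $j$ follows all smaller letters, so every chamber containing $j$ contains $[j]$. During the last stage, the chambers containing $j$ have the form $[a,n]$ and are frozen. This proves (3.4).

It follows that all $g_{ij}$ are non-negative and that they weakly decrease in $i$. For $h\geq1$, let $c_h(j)$ be the number of $i$ with $g_{ij}\geq h$, and put $c_h(0)=0$. By (3.4), $c_h(j)-c_h(j-1)\in\{0,1\}$. So $c_h(j)=|I_h\cap[j]|$ for a unique set $I_h$. This set is proper because $g_{nn}=0$, and it is empty for large $h$. By (3.2), $v(f)=\sum_hv(I_h)$. $\square$

**Theorem 3.4.** We have $R=\mathcal A=\mathcal U$.

*Proof.* By Proposition 3.2 and (2.4), $R\subseteq\mathcal A\subseteq\mathcal U$. Let $0\neq f\in\mathcal U$. A product of minors has a unit of $\Bbbk$ as its leading coefficient. So Proposition 3.3 provides $f'\in R$ with $\operatorname{lt}(f')=\operatorname{lt}(f)$. Then $f-f'$ lies in $\mathcal U$, and it is zero or has a smaller leading exponent. Leading exponents of elements of $\mathcal U$ lie in the well-ordered set $\mathbb N^{n\times n}$. By induction, $f\in R$. $\square$

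## 4. Partial quantum flag varieties

We find a seed for $R_{\mathsf J}$ inside a seed for $R$. Its cluster variables lie in $R_{\mathsf J}$ for degree reasons, and an explicit mutation sequence reaches each minor.

### 4.1. Dual seeds

Let $\Gamma^\circ_{\mathbf i}$ be $\Gamma_{\mathbf i}$ with the initial chambers removed. By (3.1), the involution $\langle p,\ell\rangle\leftrightarrow\langle\ell,p\rangle$ reverses the arrows of $\Gamma^\circ_{\mathbf i_0}$, and it preserves the mutable vertices. Relabel the variables of $\Sigma_0$ other than the $\Delta_{[j]}$ by
$$Y_{\langle\ell,p\rangle}=\Delta_{\langle p,\ell\rangle}\qquad(p,\ell\geq1).$$

Now follow any sequence of moves from $\mathbf i_0$ to a reduced word $\mathbf i$ of $w_0$. Whenever a braid move replaces $C$ by $C'$, mutate at $Y_C$ and call the new variable $Y_{C'}$. We call the result a *dual seed of type* $\mathbf i$. Its variables are the $\Delta_{[j]}$ and one $Y_C$ for each non-initial chamber $C$ of $\mathbf i$. The quiver on the $Y_C$ is the opposite of $\Gamma^\circ_{\mathbf i}$.

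Put $d_j(C)=1$ if $j\notin C$ and $j+1\in C$, and $d_j(C)=0$ otherwise. Let $\rho_C=\sum_jd_j(C)\,\omega_j$.

**Lemma 4.1.** In any dual seed, $\deg Y_C=(\rho_C,\ \rho_C+\epsilon_C-\omega_{|C|})$.

*Proof.* For $C=\langle\ell,p\rangle$ the formula gives $(\omega_\ell,\omega_{p+\ell}-\omega_p)$, so it holds in $\Sigma_0$. It also holds for initial $C$ if we set $Y_C=1$.

Consider a braid move exchanging $Lb$ and $Lac$. The two exchange monomials are $Y_{La}Y_{Lbc}$ and $Y_{Lc}Y_{Lab}$, each multiplied by a monomial in the $\Delta_{[j]}$. They have the same degree, and no $\Delta_{[j]}$ occurs in both. So the claim about row degrees reduces to
$$d_j(Lb)+d_j(Lac)=\max\{d_j(La)+d_j(Lbc),\ d_j(Lc)+d_j(Lab)\}.$$
If $\{j,j+1\}$ is $\{a,b\}$ or $\{b,c\}$, both sides equal $1$. Otherwise $\{j,j+1\}$ contains at most one of $a,b,c$, and all three sums agree.

The column degree minus the row degree is zero for $\Delta_{[j]}$. Moreover, $\epsilon_C-\omega_{|C|}$ has the same sum over $\{Lb,Lac\}$ as over $\{La,Lbc\}$. This gives the column degrees. $\square$

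### 4.2. The seed $\Sigma_{\mathsf J}$

Cut the sequence $1,\dots,n$ after each $j\in\mathsf J$. Let $u_{\mathsf J}$ be the permutation listing the resulting blocks in reverse order, each block increasing.

Choose a reduced word of $u_{\mathsf J}$, extend it to a reduced word $\mathbf i$ of $w_0$, and take a dual seed $\Sigma$ of type $\mathbf i$. Define $\Sigma_{\mathsf J}$ by restricting $\Sigma$ to the variables
$$\Delta_{[j]}\ \text{ for }j\in\mathsf J,\qquad Y_C\ \text{ for }0<\alpha(C)\le l(u_{\mathsf J}).$$
The mutable variables of $\Sigma_{\mathsf J}$ are the $Y_C$ with $\beta(C)\le l(u_{\mathsf J})$.

**Proposition 4.2.** $\Sigma_{\mathsf J}$ is a seed, and its iterated mutations are restrictions of the same mutations of $\Sigma$. Moreover, $\mathcal A(\Sigma_{\mathsf J})\subseteq R_{\mathsf J}$.

*Proof.* If $j\notin\mathsf J$, then $j$ precedes $j+1$ in $u_t$ for all $t\le l(u_{\mathsf J})$. So, by Lemma 4.1, all variables of $\Sigma_{\mathsf J}$ have row degree in $\sum_{j\in\mathsf J}\mathbb Z\omega_j$.

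Let $Y_C$ be mutable in $\Sigma_{\mathsf J}$. Any neighbour $C'$ of $C$ in $\Gamma^\circ_{\mathbf i}$ has $\alpha(C')\le\beta(C)$, so $Y_{C'}$ belongs to $\Sigma_{\mathsf J}$. For $j\notin\mathsf J$, take the coefficient of $\omega_j$ in the row part of the equation $\sum_ib_{iC}\deg X_i=0$. It shows that no arrow joins $Y_C$ and $\Delta_{[j]}$.

Thus the columns of $\mathsf B$ at the mutable variables of $\Sigma_{\mathsf J}$ vanish outside $\Sigma_{\mathsf J}$. This persists under mutation at these variables, which proves the first claim.

By Theorem 3.4, every cluster variable of $\mathcal A(\Sigma_{\mathsf J})$ lies in $R$. By (2.3), its row degree lies in $\sum_{j\in\mathsf J}\mathbb Z\omega_j$. Now apply (G1). $\square$

**Example 4.3.** Let $n=4$ and $\mathsf J=\{1,3\}$, so that $u_{\mathsf J}=(4,2,3,1)$. The word $(1,2,3,2,1)$ has non-initial chambers $2,23,234,24,4$, of which the first two are mutable. By Lemmas 4.1 and 2.2,
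$$Y_2=\Delta_2,\quad Y_{23}=\Delta_3,\quad Y_{234}=\Delta_4,\quad Y_4=\Delta_{234}.$$
The variable $Y_{24}$ has row degree $\omega_1+\omega_3$ and is not a minor.

### 4.3. Reachability of quantum minors

The next lemma allows us to mutate without keeping track of the quiver.

**Lemma 4.4.** Let $a<b<c<d$ lie outside $L$. Suppose that a seed of $\mathcal A$ contains $\Delta_{Lab},\Delta_{Lbc},\Delta_{Lcd},\Delta_{Lad}$ and the mutable variable $X=\Delta_{Lac}$. Then the mutation $X'$ of $X$ is $\Delta_{Lbd}$.

*Proof.* Let $\mathcal T$ be the quantum torus on the variables other than $X$. By (2.3) and (2.2), both $P=XX'$ and $P_0=X\Delta_{Lbd}$ are binomials in $\mathcal T$. In each of them, the two exponents are distinct, non-negative and have disjoint supports.

Put $G=P^{-1}P_0$, so that $\Delta_{Lbd}=X'G$. Since $\Delta_{Lbd}\in\mathcal U$, it is a Laurent polynomial in $X'$ with coefficients in $\mathcal T$. The powers of $X'$ are linearly independent over the skew field of fractions of $\mathcal T$. Hence $G\in\mathcal T$.

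Newton polytopes add under multiplication, and that of $P_0=PG$ is a segment with no interior lattice point. So $G$ has a single term. Its exponent is zero, because the entrywise minimum of the two exponents is zero for both $P$ and $P_0$. Thus $\deg X'=\deg\Delta_{Lbd}$, and Lemma 2.2 applies. $\square$

**Theorem 4.5.** Every $\Delta_I$ with $|I|\in\mathsf J$ is a cluster variable of $\mathcal A(\Sigma_{\mathsf J})$. Consequently, $\mathcal A(\Sigma_{\mathsf J})=R_{\mathsf J}$.

*Proof.* By Proposition 4.2, only the first claim needs proof. Let $k=|I|$. For $0\le m\le n$, put $h=|I\setminus[m]|$ and
$$I_m(r,s)=(I\cap[m])\cup[m+1,m+r]\cup[m+r+s+1,m+h+s],$$
where $0\le r\le h$ and $0\le s\le n-m-h$. Call $(r,s)$ *interior* if all four inequalities are strict. We prove the following by induction on $m$.

> Some seed mutation equivalent to $\Sigma_{\mathsf J}$ contains the minors of all the sets $I_m(r,s)$, and the interior ones are mutable.

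This suffices, since $I_n(0,0)=I$.

*The case $m=0$.* The permutation $u_{\{k\}}=(k+1,\dots,n,1,\dots,k)$ inverts only pairs of letters that $u_{\mathsf J}$ inverts. So $u_{\mathsf J}$ has a reduced word beginning with one of $u_{\{k\}}$. Braid moves within the word of $u_{\mathsf J}$ give mutations of $\Sigma_{\mathsf J}$, so we may assume that $\mathbf i$ begins in this way.

For $0\le r<k$ and $0<s\le n-k$, the swap of the letters $r+1$ and $k+s$ creates the chamber $C=[r]\cup[k+1,k+s]$. By Lemmas 4.1 and 2.2, $Y_C=\Delta_{I_0(r,s)}$. If $(r,s)$ is interior, then $C$ is not an initial segment of $u_{\{k\}}$, so $Y_C$ is mutable in $\Sigma_{\mathsf J}$. The remaining sets $I_0(r,s)$ all equal $[k]$.

*From $m$ to $m+1$.* If $m+1\in I$, then $I_{m+1}(r,s)=I_m(r+1,s)$, and the same seed works.

Suppose that $m+1\notin I$. The sets
$$I_{m+1}(0,s)=I_m(0,s+1)\quad\text{and}\quad I_{m+1}(r,0)=I_{m+1}(h,s)=I_m(0,1)$$
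are already present. Mutate at the interior sets $I_m(r,s)$ in lexicographic order of $(r,s)$. We claim that $I_m(r,s)$ is replaced by $I_{m+1}(r,s)$. Put
$$(a,b,c,d)=(m+1,\ m+r+1,\ m+r+s+1,\ m+h+s+1),\qquad L=I_m(r,s)\setminus\{a,c\}.$$
Then
$$\begin{aligned}Lac&=I_m(r,s),&Lab&=I_m(r+1,s),&Lad&=I_m(r,s+1),\\ Lbd&=I_{m+1}(r,s),&Lcd&=I_{m+1}(r-1,s),&Lbc&=I_{m+1}(r,s-1).\end{aligned}$$
When we reach $(r,s)$, the sets $Lab$ and $Lad$ have not been mutated. The sets $Lcd$ and $Lbc$ were present from the start or have already been created. So Lemma 4.4 proves the claim. The final seed has the required property for $m+1$. $\square$

## 5. Seeds from the Auslander algebra

We recall the definition of $\mathcal A_q(\mathcal F_\Delta(\mathsf J))$ and check that its initial seed is $\Sigma_{\mathsf J}$. In this section $\Bbbk=\mathbb C[q^{\pm1/2}]$.

### 5.1. Good modules

Let $D$ be the Auslander algebra of $\mathbb C[t]/(t^n)$, and let $\mathcal F_\Delta$ be its category of good modules. By [BHRR], a good module $M$ amounts to a finite dimensional $\mathbb C[t]$-module $W$ with subspaces
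$$W=W_0\supseteq W_1\supseteq\dots\supseteq W_n=0,\qquad tW_i\subseteq W_{i+1}.$$
The modules with cyclic $W$ are the *rank one modules* $M_I$, given by $W=\mathbb C[t]/(t^{|I|})$ and $W_i=t^{|I\cap[i]|}W$. Considering the maps $1\mapsto t^r$, we find
$$\dim\operatorname{Hom}(M_I,M_J)=|J|-\max_{0\le i\le n}\big(|J\cap[i]|-|I\cap[i]|\big).\tag{5.1}$$

Let $\mathbb T_j=M_{[j]}$, $\mathbb T=\bigoplus_{j\in[n]}\mathbb T_j$ and $\mathbb T_{\mathsf J}=\bigoplus_{j\in\mathsf J}\mathbb T_j$. The submodule $\eta M=(t^iW)_i$ is isomorphic to some $\bigoplus_j\mathbb T_j^{d_j}$. We put
$$\deg M=\Big(\sum_jd_j\omega_j,\ \sum_i\dim(W_{i-1}/W_i)\,\epsilon_i\Big).$$
The degree is additive on *admissible* short exact sequences, that is, those which $\eta$ takes to split exact sequences. Row degree $\omega_k$ forces $W$ to be cyclic, so
$$\deg M=\deg\Delta_I\iff M\cong M_I.\tag{5.2}$$

The quotient $\pi M=M/\eta M$ is a module over the preprojective algebra $\Pi$ of type $\mathbb A_{n-1}$. Dlab–Ringel [DR, Prop. 3.2 and Thm. 3] proved that $\operatorname{Ext}^1_D(\mathcal F_\Delta,\mathbb T)=0$ and that $\pi$ induces an equivalence $\mathcal F_\Delta/\operatorname{add}\mathbb T\to\operatorname{mod}\Pi$. So each $\Pi$-module $N$ has a unique lift $\hat N$ without summands in $\operatorname{add}\mathbb T$, and all other lifts arise by adding such summands.

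Let $P_j=M_{[n-j+1,n]}$. Then $Q_j=\pi P_j$ is the injective $\Pi$-module with simple socle $S_j$. Its submodules are the $\pi M_I$ with $|I|=j$. They are distinguished by their dimension vectors $\omega_j-\epsilon_I$, where we identify $[S_i]$ with $\epsilon_i-\epsilon_{i+1}$.

**Lemma 5.1.**

1. The multiplicity of $\mathbb T_j$ in $\eta\hat N$ is $s_j=\dim\operatorname{Hom}(S_j,N)$ for $j<n$, and is zero for $j=n$.
2. An exact sequence $0\to N'\to N\to N''\to0$ lifts to an admissible sequence $0\to\hat N'\to E\to\hat N''\to0$.

*Proof.* (1) Embed $N$ in its injective envelope $\bigoplus Q_j^{s_j}$, and let $M$ be its preimage in $\bigoplus P_j^{s_j}$. Then $M$ is a lift of $N$ with $\eta M=\bigoplus\mathbb T_j^{s_j}$. Hence $\eta\hat N=\bigoplus\mathbb T_j^{d_j}$ with $d_j\le s_j$.

Conversely, the inclusions $W_i\subseteq\ker t^{n-i}$ embed $\hat N$ in $\bigoplus P_j^{d_j}$ without changing $W$. So $N\subseteq\bigoplus Q_j^{d_j}$, and $s_j\le d_j$. In particular, $M=\hat N$.

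(2) By the Horseshoe Lemma, the sequence embeds in a split sequence whose end terms are the injective envelopes of $N'$ and $N''$. Take preimages as in (1). $\square$

### 5.2. Cluster tilting objects

Let $\operatorname{Sub}Q_{\mathsf J}$ be the category of $\Pi$-modules with socle supported on $\mathsf J$. We use the following results from [BIRS], [GLS1, §8] and [GLS2, §§2, 9, 17]. The arrows of the quiver of an object represent irreducible maps between its summands.

- **(P1)** The stable category of $\operatorname{mod}\Pi$ is 2-Calabi–Yau. A non-projective indecomposable summand $N_k$ of a basic cluster tilting object $N$ of $\operatorname{Sub}Q_{\mathsf J}$ has a unique replacement $N_k^*\not\cong N_k$. The extension groups between $N_k$ and $N_k^*$ are one dimensional, and the maps in the two non-split sequences are minimal $\operatorname{add}(N/N_k)$-approximations. The quiver of $N$ has no loops or 2-cycles at $k$, and it changes by mutation.
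- **(P2)** A reduced word $\mathbf j$ of $u_{\mathsf J}$ defines a module $V_{\mathbf j}=\bigoplus V_C$, summed over the non-initial chambers. Here $V_C\subseteq Q_{|C|}$ has dimension vector $\omega_{|C|}-\epsilon_C$, so $V_C=\pi M_C$. The quiver of $V_{\mathbf j}$ is $\Gamma^\circ_{\mathbf j}$. The linear dual $\mathsf DV_{\mathbf j}$ is cluster tilting in $\operatorname{Sub}Q_{\mathsf J}$, and its non-projective summands correspond to the mutable chambers.

In [GLS2] and [JS], words are written in the opposite order. So $\mathbf j$ appears there as a word of $u_{\mathsf J}^{-1}=w_0w_0^{\mathsf K}$, where $\mathsf K=[n-1]\setminus\mathsf J$.

The category $\mathcal F_\Delta(\mathsf J)$ consists of the good modules $M$ with $\eta M\in\operatorname{add}\mathbb T_{\mathsf J}$. The seeds in [JS] are attached to its objects $T=\hat N\oplus\mathbb T_{\mathsf J}=\bigoplus T_i$, with $N$ as in (P1). Mutation replaces $T_k=\hat N_k$ by $T_k^*=\widehat{N_k^*}$. The matrices $\mathsf B_T$ and $\mathsf L_T$ have entries
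$$b_{ik}=\dim\operatorname{Irr}(T_i,T_k)-\dim\operatorname{Irr}(T_k,T_i),\qquad\lambda(T_i,T_j)=\dim\operatorname{Hom}(T_i,T_j)-\dim\operatorname{Hom}(T_j,T_i).$$

The algebra $\mathcal A_q(\mathcal F_\Delta(\mathsf J))$ is the quantum cluster algebra defined by these matrices for $U_{\mathbf j}=\widehat{\mathsf DV_{\mathbf j}}\oplus\mathbb T_{\mathsf J}$. An indecomposable module $M$ is *reachable* if it is a summand of an iterated mutation of $U_{\mathbf j}$. Then $\Upsilon(M)$ is the variable produced by the same mutations.

**Lemma 5.2.** Let $T$ be as above and let $T_k$ be mutable.

1. The rows of $\mathsf B_T$ outside $\mathbb T_{\mathsf J}$ form the exchange matrix of $N$, and $\sum_ib_{ik}\deg T_i=0$.
2. Put $F=\bigoplus_iT_i^{[-b_{ik}]_+}$. Then $\deg T_k^*=\deg F-\deg T_k$, and $\lambda(T_k^*,T_i)=\lambda(F,T_i)-\lambda(T_k,T_i)$ for $i\ne k$.

*Proof.* Let $\xi\in\operatorname{Ext}^1(N_k,N_k^*)$ and $\xi'\in\operatorname{Ext}^1(N_k^*,N_k)$ be non-zero. By Lemma 5.1, they lift to admissible sequences
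$$0\to T_k^*\to E\to T_k\to0,\qquad0\to T_k\to E'\to T_k^*\to0,\tag{5.3}$$
with $E,E'\in\operatorname{add}(T/T_k)$.

We claim that every radical map $T_i\to T_k$ factors through $E\to T_k$, and that every radical map $T_k\to T_i$ factors through $T_k\to E'$. By (P1), this holds after applying $\pi$. Since $\pi$ is full, it remains to treat maps with image in $\eta T_k$ and $\eta T_i$, respectively. The former lift because $\eta E\to\eta T_k$ splits. The latter extend because $\operatorname{Ext}^1_D(T_k^*,\mathbb T)=0$.

The sequences are non-split with indecomposable ends, so their maps are minimal. Hence $b_{ik}$ is the multiplicity of $T_i$ in $E$ minus its multiplicity in $E'$. Since $\deg E=\deg E'$, this proves (1).

Next we show that $E$ and $E'$ have no common summand (cf. [GLS1, §10]). By (P1), such a summand must be some $\mathbb T_j$. By Lemma 5.1(1), $\operatorname{Hom}(S_j,-)$ is then exact on neither $\xi$ nor $\xi'$. So there are maps $f\colon S_j\to N_k$ and $g\colon S_j\to N_k^*$ with $\xi f\neq0$ and $\xi'g\ne0$. By 2-Calabi–Yau duality, $\xi f\ne0$ implies $\xi'=f\zeta$ for some $\zeta\in\operatorname{Ext}^1(N_k^*,S_j)$. But $\zeta g\in\operatorname{Ext}^1(S_j,S_j)=0$, a contradiction. Therefore $E'=F$.

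Finally, apply the factorisation claim to both $T$ and its mutation. It shows that $\operatorname{Hom}(-,T_i)$ and $\operatorname{Hom}(T_i,-)$ are exact on the second sequence in (5.3) for $i\ne k$. This proves (2). $\square$

### 5.3. Comparison of seeds

We say that $T$ *realises* a seed if its summands correspond to the variables, with $\mathbb T_j$ corresponding to $\Delta_{[j]}$, so that the degrees and the matrices $\mathsf B$ and $\mathsf L$ agree.

For an adapted seed, it suffices to compare $\mathsf B$ outside the rows of $\mathbb T_{\mathsf J}$. Indeed, the $\deg\mathbb T_j$ are linearly independent, so on both sides the degree equations determine the remaining rows. By (P1), Lemma 5.2 and (2.3), it follows that *realisation is preserved by mutation*.

**Proposition 5.3.** The object $U_{\mathbf j}$ realises the seed $\Sigma_{\mathsf J}$ constructed from $\mathbf j$.

*Proof.* First let $\mathsf J=[n-1]$ and $\mathbf j=\mathbf i_0$. The module $M_{\langle\ell,p\rangle}$ is generated by $1\in W_\ell$. So $\mathsf DV_{\langle\ell,p\rangle}$ has socle $S_\ell$, and its dimension vector is $\omega_p+\omega_\ell-\omega_{p+\ell}$. It is therefore $\pi M_{\langle p,\ell\rangle}$, and it lifts to $M_{\langle p,\ell\rangle}$. This module has the degree of $Y_{\langle\ell,p\rangle}=\Delta_{\langle p,\ell\rangle}$.

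By (P2), the quiver of $\mathsf DV_{\mathbf i_0}$ is the opposite of $\Gamma^\circ_{\mathbf i_0}$, which is the quiver on the $Y_C$. For intervals $I,J$ with $\min I\le\min J$, formula (5.1) gives
$$\lambda(M_I,M_J)=\min(|I|,|J|)-|I\cap J|=\Lambda(v(I),v(J)).$$
Hence $U_{\mathbf i_0}$ realises $\Sigma_0$.

A braid move changes exactly one summand of $\mathsf DV_{\mathbf i}$, so by (P1) it is the mutation at that summand. Thus, for every reduced word $\mathbf i$ of $w_0$, the object $U_{\mathbf i}$ realises every dual seed of type $\mathbf i$.

For general $\mathsf J$, let $\mathbf i$ be the chosen extension of $\mathbf j$. Then $U_{\mathbf j}$ is the summand of $U_{\mathbf i}$ corresponding to the variables of $\Sigma_{\mathsf J}$, so the degrees and $\mathsf L$ agree. Outside $\mathbb T_{\mathsf J}$, both exchange matrices are given by the opposite of $\Gamma^\circ_{\mathbf j}$. $\square$

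**Theorem 5.4.** Let $\mathsf J\subseteq[n-1]$. Every $M_I$ with $|I|\in\mathsf J$ is reachable, and $\Delta_I\mapsto\Upsilon(M_I)$ defines an isomorphism of $\mathbb C[q^{\pm1/2}]$-algebras
$$\chi_{\mathsf J}\colon\mathbb C_q[\mathrm{Fl}(\mathsf J)]\to\mathcal A_q(\mathcal F_\Delta(\mathsf J)).$$

*Proof.* Proposition 5.3 identifies $\mathcal A_q(\mathcal F_\Delta(\mathsf J))$ with $\mathcal A(\Sigma_{\mathsf J})$, which equals $\mathbb C_q[\mathrm{Fl}(\mathsf J)]$ by Theorem 4.5.

By the same theorem, $\Delta_I$ belongs to an iterated mutation of $\Sigma_{\mathsf J}$. That seed is realised by the corresponding mutation of $U_{\mathbf j}$. The summand matching $\Delta_I$ has degree $\deg\Delta_I$, so it is $M_I$ by (5.2). Thus $M_I$ is reachable and $\Upsilon(M_I)=\Delta_I$. By Lemma 2.2, any other mutation sequence reaching $M_I$ gives the same variable. $\square$
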